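\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eg}{\tilde{g}_4}
\newcommand{\ig}{\widetilde{ig}_4}
\newcommand{\lk}{\operatorname{lk}}

\title{Isotopy-Equivariant Slice Disks, Half-Axis Knots, and Equivariant Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A strongly invertible knot is isotopy-equivariantly slice if it bounds a smooth disk which is smoothly isotopic, rel boundary, to its image under the symmetry. We show that such a knot need not be equivariantly slice, and that its equivariant 4-genus can be any positive integer. The obstruction is a lower bound for the equivariant 4-genus coming from a link built out of the two half-axis knots. We also show that no fixed finite amount of coherence among the isotopies is enough: for every $k$, the examples can be chosen so that their space of slice disks receives an equivariant map from the $k$-sphere.
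\end{abstract}

\maketitle

\section{Introduction}

A \textit{strongly invertible knot} is a knot $K\subset S^3$ which is carried to itself, with reversed orientation, by a half-turn $\tau$ about an axis $A$. Sakuma \cite{Sakuma} began the study of these knots up to concordance, and Boyle--Issa \cite{BI} introduced their \textit{equivariant 4-genus} $\eg(K)$, the least genus of a surface for $K$ in $B^4$ that is invariant under an involution extending $\tau$. Dai--Mallick--Stoffregen \cite{DMS} considered a weaker kind of symmetry, in which a surface $\Sigma$ is only required to be isotopic to $\tau(\Sigma)$ rel boundary. This defines the \textit{isotopy-equivariant 4-genus} $\ig(K)$, and $K$ is \textit{isotopy-equivariantly slice} when $\ig(K)=0$. It is this weaker property that is obstructed by the knot Floer invariants of \cite{DMS}, the Khovanov invariants of Sano \cite{Sano,SanoII}, and the instanton invariants of Dai--Mallick--Taniguchi \cite{DMT}.

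No knot separating the two notions was known to the authors of \cite{DMS}. The first smooth examples are due to Borodzik--Dai--Mallick--Stoffregen \cite{BDMS}, who used a Borel construction in Bar-Natan homology to find knots with $\ig=1$ and arbitrarily large equivariant genus with respect to the linear involution. They also observed that Sakuma's $\eta$-polynomial separates the two notions in the topological category. The smooth genus zero case, which is the one that matters for concordance and for exotic disks, has to our knowledge remained open: \textit{is every isotopy-equivariantly slice knot equivariantly slice?} We show that the answer is no.

Our obstruction also gives a 4-genus analog of a bound of Gabbard \cite{Gabbard}. The knot $K$ cuts $A$ into two half-axes, and each of these together with half of $K$ forms a \textit{half-axis knot}, $K_0$ or $K_1$. Gabbard cuts a symmetric handlebody along its fixed set, and so turns a symmetric double slicing of $K$ into an ordinary double slicing of a half-axis knot. The fixed set of a symmetric surface in $B^4$ need not separate it. We work with a two-component link $L(K)$, consisting of the axis and a push-off of $K$, which two band moves turn into the union of the half-axis knots.

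\begin{theorem}\label{thm:bound}
Let $W$ be a $\Z_2$-homology ball with boundary $S^3$, carrying a smooth involution that extends $\tau$. If $K$ bounds an invariant surface of genus $g$ in $W$, then $L(K)$ bounds the disjoint union of a genus $g$ surface and a disk. Consequently a certain band sum $\widehat K$ of $K_0$ and $K_1$ bounds a genus $g$ surface in $W$, and $|\sigma(L(K))|\leq 2g$. In particular,
$$\max\left\{g_4(\widehat K),\ \tfrac12|\sigma(L(K))|\right\}\leq \eg(K).$$
\end{theorem}

The equivariant signatures of \cite{BI} and Alfieri--Boyle \cite{AB} bound the genus of those surfaces which are separated by their fixed arc, while Theorem \ref{thm:bound} applies to every invariant surface. It uses the fixed set of the involution in an essential way, and this lets it distinguish an invariant disk from one that is invariant up to isotopy.

\begin{theorem}\label{thm:main}
For every $n\geq 1$ there is a strongly invertible knot $J_n$ with the following properties.
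\begin{enumerate}
\item $J_n$ bounds a ribbon disk which is smoothly isotopic, rel boundary, to its image under the linear extension of $\tau$ to $B^4$.
\item $\eg(J_n)=n$. Moreover, $J_n$ bounds no invariant surface of genus less than $n$ in any $\Z_2$-homology ball, for any smooth involution extending $\tau$.
\end{enumerate}
\end{theorem}

Thus isotopy-equivariant concordance is strictly coarser than equivariant concordance, and the obstructions of \cite{DMS,Sano,DMT} all vanish on knots of arbitrarily large equivariant genus. The knots $J_n$ have trivial Alexander polynomial, so the Blanchfield form bound of Miller--Powell \cite{MP} does not see them either.

\subsection{Families of surfaces}

An isotopy from $\Sigma$ to $\tau(\Sigma)$, followed by its image under $\tau$, is a loop of surfaces. One might hope to recover an invariant surface by asking this loop to be null-homotopic, then asking the same of the 2-sphere of surfaces formed by the null-homotopy and its image, and so on. Define a \textit{$k$-family} for $K$ to be a continuous family of surfaces $\Sigma_x\subset B^4$ with boundary $K$, indexed by $x\in S^k$, such that $\Sigma_{-x}=\tau(\Sigma_x)$. Let $g_4^{(k)}(K)$ be the least genus of a $k$-family. Then
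$$g_4=g_4^{(0)}\ \leq\ \ig=g_4^{(1)}\ \leq\ g_4^{(2)}\ \leq\ \cdots,$$
and an invariant surface is a constant $k$-family for every $k$. Conditions of a similar kind appear in the homotopy coherent Nielsen realization problem; see \cite{LS}. We prove that none of the $g_4^{(k)}$ controls the equivariant genus.

\begin{theorem}\label{thm:families}
For all integers $k\geq 1$, $n\geq 1$ and $0\leq m\leq n$, there is a strongly invertible knot $J$ with
$$g_4(J)=\ig(J)=g_4^{(k)}(J)=m\qquad\text{and}\qquad \eg(J)=n.$$
As before, $J$ bounds no invariant surface of genus less than $n$ in any $\Z_2$-homology ball.
\end{theorem}

The families are built from satellite disks, a construction studied by Guth--Hayden--Kang--Park \cite{GHKP} and Meier--Miller \cite{MM}. Those papers give conditions under which satellites of distinct disks stay distinct. We use a pattern $P$ with the opposite behavior: its satellite operation on the space of slice disks is equivariant, but is null-homotopic once the symmetry is forgotten. The pattern was suggested by the classical fact that the two surgeries on a capped torus are isotopic; see \cite[Section 2.3]{FQ}.

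\subsection{Organization}
Section \ref{sec:background} fixes conventions and recalls facts about signatures. In Section \ref{sec:bound} we define $L(K)$ and prove Theorem \ref{thm:bound}. Section \ref{sec:pattern} introduces the pattern $P$ and constructs the families of disks. In Section \ref{sec:nu} we follow half of a knot through the satellite operation, using the double cover branched along the axis. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:main} and \ref{thm:families}, together with the simplest examples.

\section{Background}\label{sec:background}

\subsection{Conventions}

We work in the smooth category. Surfaces in 4-manifolds are compact, orientable and properly embedded, a surface bounded by a knot is connected, and spaces of surfaces and of embeddings have the $C^\infty$ topology. We write $\tau$ for the linear involution
$$\tau(u,v)=(\bar u,\,i\bar v)$$
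of $\C^2$, and for its restriction to any invariant subset, such as $B^4$ or $S^3$. Its fixed set in $S^3$ is the axis $A$. Every strong inversion is conjugate to $\tau$, so we take a strongly invertible knot to be a $\tau$-invariant knot meeting $A$ in two points. These points divide $K$ into \textit{halves} $\kappa$ and $\tau(\kappa)$, and divide $A$ into half-axes $h_0$ and $h_1$. The half-axis knots are $K_i=\kappa\cup h_i$.

The literature differs on which extensions of $\tau$ are allowed. In $\eg$ we allow any smooth involution of $B^4$, as in \cite{BI}, and in $\ig$ and $g_4^{(k)}$ we use the linear one, as in \cite{BDMS}. All surfaces we construct use the linear involution, and our lower bounds for $\eg$ hold for every extension, so the choice does not affect the theorems.

We will use two standard facts about trivial links.
\begin{enumerate}
\item[(T1)] A strongly invertible unknot is equivalent to the standard one \cite{Marumoto}. In particular it bounds an invariant disk in $S^3$.
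\item[(T2)] Any two systems of disjoint disks in $S^3$ bounded by the same unlink become isotopic rel boundary when pushed into $B^4$ \cite{KSS,Livingston}.
\end{enumerate}

\subsection{Signatures}\label{sec:signatures}

The signature $\sigma(L)$ of an oriented link is the signature of the symmetrized Seifert form $\lk(x,y^+)+\lk(y,x^+)$ of a Seifert surface. For a knot, $|\sigma(K)|\leq 2g_4(K)$, and for a two-component link of linking number zero, $\sigma(L)$ does not depend on the orientations; see \cite{KT}.

\begin{theorem}[Kauffman--Taylor \cite{KT}]\label{thm:KT}
Let $S\subset B^4$ be an oriented surface, possibly disconnected, with boundary $L$. The double cover of $B^4$ branched along $S$ has signature $\sigma(L)$.
\end{theorem}

The same holds with $B^4$ replaced by a $\Z_2$-homology ball $W$ with boundary $S^3$. Indeed, gluing $(W,S)$ to a pushed-in Seifert surface gives a closed surface of self-intersection zero in a $\Z_2$-homology sphere. Its double branched cover has signature zero by the $G$-signature theorem, and the claim follows from Novikov additivity.

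\section{Bounds from half-axis knots}\label{sec:bound}

At each of the two points of $K\cap A$ there are two ways to push $K$ off the axis, giving four links in all. Orient $K$ and $A$. Changing one of the two choices changes the linking number by $\pm1$. The involution changes both choices and reverses $K$, so it negates the linking number. It follows that exactly two of the four links have linking number zero, and that $\tau$ interchanges them.

\begin{definition}
The \textit{axis link} $L(K)$ is either of these two links of linking number zero.
\end{definition}

As an unoriented link $L(K)$ is well defined up to isotopy, so $\sigma(L(K))$ is an invariant of $K$. The two points of $K\cap A$ have become crossings of $L(K)$. After labeling the half-axes suitably, the oriented smoothing of both crossings is the link with components $\kappa\cup h_0=K_0$ and $\tau(\kappa)\cup h_1=\tau(K_1)$. Smoothing just one of them gives a knot $\widehat K$. This knot is a band sum of the two half-axis knots, and it is also obtained from $L(K)$ by one oriented band move.

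\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\Sigma$ be the invariant surface and let $G$ be the fixed set of the involution on $W$. By Smith theory $G$ is $\Z_2$-acyclic \cite[Chapter III]{Bredon}. It has boundary $A$, so it is a disk. The involution reverses the orientation of $K$, hence that of $\Sigma$. Its fixed set $Z=\Sigma\cap G$ on $\Sigma$ therefore consists of one arc and some circles.

Along $Z$, the involution acts by $+1$ on the normal line of $Z$ in $G$ and by $-1$ on the normal line of $Z$ in $\Sigma$. These two line bundles are thus independent. They are trivial because $G$ and $\Sigma$ are orientable, and a complement to their sum in the normal bundle of $Z$ is trivial because $W$ is orientable. So $Z$ has a neighborhood $Z\times\R^3$ in which $G$ and $\Sigma$ are the products of $Z$ with the first and second coordinate axes. Push $\Sigma$ in the third coordinate direction near $Z$. The result $\Sigma^+$ is disjoint from $G$. The boundary of $S=\Sigma^+\sqcup G$ is one of the four links above. Its components bound disjoint surfaces in a rational homology ball, so it has linking number zero and is $L(K)$. Attaching a band to $S$ gives a genus $g$ surface for $\widehat K$.

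It remains to bound the signature. Let $M$ be the double cover of $W$ branched along $S$, so that $\sigma(M)=\sigma(L(K))$ by Section \ref{sec:signatures}. Let $E$ be the exterior of $S$. The $+1$ eigenspace of the deck transformation on $H_2(M;\Q)$ is $H_2(W;\Q)=0$. The deck transformation is homotopic to the identity on the tubular neighborhood of the branch set and on its circle bundle. By the Mayer--Vietoris sequence, the $-1$ eigenspace is therefore $H_2(E;\Q^-)$, where $\Q^-$ is the sign local system of the cover. The chain complex of $E$ with coefficients in $\Z^-$ reduces mod 2 to the untwisted one, so
$$|\sigma(M)|\leq\dim H_2(E;\Q^-)\leq \dim H_2(E;\Z_2).$$
Finally, $H_2(E;\Z_2)\cong H_3(W,E;\Z_2)\cong H_1(S;\Z_2)$ has dimension $2g$.
\end{proof}

To compute $\sigma(L(K))$ we pass to the double cover $\widetilde S\cong S^3$ of $S^3$ branched along $A$. For $Y\subset S^3$, write $\widetilde Y$ for its preimage and $H^-(Y)$ for the $-1$ eigenspace of the deck transformation on $H_1(\widetilde Y;\Q)$.

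\begin{lemma}\label{lem:cover}
Let $R\subset S^3\setminus A$ be a Seifert surface for a knot $K'$, and suppose that $\widetilde R$ is connected. Then $\sigma(K'\cup A)$ is the signature of the symmetrized Seifert form of $\widetilde R\subset\widetilde S$, restricted to $H^-(R)$.
\end{lemma}

\begin{proof}
Push $R$ radially into $B^4$, so that it is disjoint from the flat disk $G$ bounded by $A$. Let $M$ be the $\Z_2\times\Z_2$ cover of $B^4$ branched along $R\sqcup G$. Its three intermediate double covers are branched along $G$, along $R$, and along $R\sqcup G$. Splitting $H_2(M;\Q)$ into eigenspaces and applying Theorem \ref{thm:KT} gives
$$\sigma(M)=0+\sigma(K')+\sigma(K'\cup A).$$
On the other hand, $M$ is the double cover of the 4-ball bounded by $\widetilde S$, branched along the pushed-in surface $\widetilde R$. So $\sigma(M)$ is the signature of the symmetrized Seifert form of $\widetilde R$. The two eigenspaces of the deck transformation are orthogonal for this form. The $+1$ eigenspace is the image of $H_1(R;\Q)$ under the transfer, which doubles linking numbers, so it contributes $\sigma(K')$. Subtracting gives the lemma.
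\end{proof}

\section{A symmetric pattern and families of disks}\label{sec:pattern}

Let $X=D^2\times D^2\subset\C^2$ and $V=S^1\times D^2\subset\partial X$. After rounding corners equivariantly, we identify $(X,\tau)$ with $(B^4,\tau)$, and we write $\iota_0\colon V\to S^3$ for the resulting standard embedding. In the coordinates $u=e^{i\theta}$ and $v=s+it$ on $V$,
$$\tau(\theta,s,t)=(-\theta,t,s).$$
The fixed set $A_V$ of $\tau$ on $V$ consists of the two arcs $\{s=t\}$ at $\theta=0$ and $\theta=\pi$.

\begin{definition}
A \textit{symmetric solid torus} is an orientation preserving embedding $\iota\colon V\to S^3$ which commutes with $\tau$ and whose framing is even. Here the framing is the linking number of the core $\iota(S^1\times 0)$ with $\iota(S^1\times\{v\})$ for $v\neq0$.
\end{definition}

For example, $\iota_j(u,v)=\iota_0(u,u^{2j}v)$ is a symmetric solid torus for every $j\in\Z$.

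\subsection{The pattern}

Let $d\subset V$ be the rectangle
$$d=\{0\leq\theta\leq\pi+1,\ |s|\leq\tfrac12,\ t=0\},$$
with its corners rounded. The curves $a=\partial d$ and $b=\tau(a)$ meet only at the point $o=(0,0,0)$. Thicken $a$ in the $t$ direction to the annulus $a\times\{|t|\leq\frac1{10}\}$. This annulus meets its image under $\tau$ exactly in the square $\{\theta=0,\ |s|,|t|\leq\frac1{10}\}$. Their union is thus a plumbing, and after smoothing corners it is an invariant genus one surface $F\subset V$ with spine $a\cup b$. It meets $A_V$ in a diagonal of the square. Our pattern is
$$P=\partial F.$$

The curve $a$ bounds $d$ in $V$, but $d$ passes through $F$. In $S^3$ there is a better disk.

\begin{lemma}\label{lem:compress}
Regard $V$ as a subset of $S^3$ by $\iota_0$. Then $a$ bounds a disk $d'\subset S^3$ whose interior is disjoint from $F$. In particular $P$ is unknotted in $S^3$.
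\end{lemma}

\begin{proof}
Let $\ell_1$ be the boundary of a slight enlargement of $d$ within $\{t=0\}$, and let $\ell_2=\tau(\ell_1)$. These are push-offs of $a$ and $b$ to opposite sides of $F$. Join them by the short arc $e$ of the core of $V$ through $o$. Then a thickening $F\times[-1,1]$ is a regular neighborhood of the graph $\ell_1\cup e\cup\ell_2$.

The link $\ell_1\cup\ell_2$ is the Bing pattern. To see this, project $V$ to an annulus using the coordinates $(\theta,s+t)$, with $s-t$ as the height. The link projects to two long ovals, which clasp near $\theta=0$ and near $\theta=\pi$, and $e$ lies inside the first clasp and has no crossings. The curve $\ell_1$ is on top at both crossings with $s+t>0$, and $\ell_2$ is on top at both crossings with $s+t<0$. In $S^3$ the annulus lies in a 2-sphere. Two Reidemeister II moves, across the two complementary disks of the annulus, remove all four crossings and do not involve $e$. So the graph is planar.

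The curve $a\times\{1\}$ is a longitude of $\ell_1$, and it is untwisted because the framing of $a$ in $F$ extends over $d$. It therefore bounds a disk in the exterior of $F\times[-1,1]$, and extending this disk by $a\times[0,1]$ gives $d'$. Compressing $F$ along $d'$ gives a disk bounded by $P$.
\end{proof}

Let $X_\epsilon=\{|u|\geq1-\epsilon\}\subset X$ be a collar of $V$. We call an embedding of $X$ into $B^4$ \textit{radial} on $X_\epsilon$ if it sends $(ru,v)$ to $r$ times the image of $(u,v)$, for all $(u,v)\in V$ and $1-\epsilon\leq r\leq1$. For embeddings into $X$ we use the same definition, with $r$ acting on the first coordinate of the target.

\begin{lemma}\label{lem:psi}
There is an orientation preserving embedding $\psi\colon X\to X$ with the following properties.
\begin{enumerate}
\item It commutes with $\tau$, is radial near $V$, and takes $X\setminus V$ into the interior of $X$. Its restriction $\iota_P=\psi|_V$ parametrizes a tubular neighborhood of $P$ in the interior of $V$.
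\item For every $\epsilon>0$ there is an isotopy $\psi_r$, for $0\leq r\leq 1$, with $\psi_0=\psi$ and $\psi_1(X)\subset X_\epsilon$. The isotopy is stationary near $V$ and keeps $X\setminus V$ in the interior of $X$, and $\psi_1(D^2\times0)$ is a ribbon disk.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compress} and (T1), $P$ bounds an invariant disk in $\partial X$. Push it equivariantly into $X$ to get an invariant disk $\Delta$, radial near its boundary. The involution acts on $\Delta$ as a reflection, so $\Delta$ is equivariantly contractible. Its normal bundle is therefore equivariantly trivial, with $\tau$ acting on the fiber by a reflection. An equivariant tubular neighborhood of $\Delta$ gives $\psi$ satisfying (1).

Let $Y$ be the pair of pants obtained from $F$ by deleting a thin annular neighborhood of $a$. Its two new boundary curves bound parallel copies of $d$ in $V$. Push $Y$ slightly into $X_\epsilon$, and cap it off with these two disks at a greater depth in $X_\epsilon$. This is a ribbon disk $\Delta'\subset X_\epsilon$ for $P$, with one band. By (T2), we may replace the two copies of $d$ by two parallel copies of $d'$ without changing the isotopy class of $\Delta'$ in $X$ rel boundary. The union of $Y$ with the copies of $d'$ is an embedded disk in $\partial X$. Applying (T2) again, we see that $\Delta'$ is isotopic to $\Delta$ rel boundary.

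Extend this to an ambient isotopy of $X$, stationary near $\partial X$, and apply it to $\psi$. Then shrink the normal disks $\{u\}\times D^2$, away from a small collar of $V$, until the image lies in $X_\epsilon$. This proves (2).
\end{proof}

The framing of $\iota_0\iota_P$ extends over $\Delta$, so it is the framing given by $F$. Hence for any symmetric solid torus $\iota$, the composite $\iota\iota_P$ is a symmetric solid torus of framing zero. Its core is the satellite knot $\iota(P)$.

\subsection{Families of thickened disks}

\begin{definition}
A \textit{thickened disk} for a symmetric solid torus $\iota$ is an embedding $\phi\colon X\to B^4$ which restricts to $\iota$ on $V$, is radial near $V$, and satisfies $\phi^{-1}(S^3)=V$. A \textit{$k$-family} for $\iota$ is a continuous family of thickened disks $\phi_x$, indexed by $x\in S^k$ and radial on a common collar, such that $\phi_{-x}=\tau\phi_x\tau$. We allow $k=-1$, in which case the family is empty.
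\end{definition}

The disks $\phi_x(D^2\times0)$ form a $k$-family for the core of $\iota$, in the sense of the introduction. The main property of $P$ is that it raises $k$ by one.

\begin{proposition}\label{prop:raise}
Let $k\geq-1$. If $\iota$ has a $k$-family, then $\iota\iota_P$ has a $(k+1)$-family, one of whose members is a thickened ribbon disk.
\end{proposition}

\begin{proof}
Choose $\epsilon$ so that every $\phi_x$ agrees on $X_\epsilon$ with the radial extension $\bar\iota$ of $\iota$, and let $\psi_r$ be given by Lemma \ref{lem:psi}. Write the points of the upper hemisphere of $S^{k+1}$ as $y=(\sqrt{1-r^2}\,x,\,r)$ with $x\in S^k$ and $0\leq r\leq 1$, and set
$$\Phi_y=\phi_x\psi_r.$$
Since $\psi_1(X)\subset X_\epsilon$, the embedding $\phi_x\psi_1=\bar\iota\psi_1$ does not depend on $x$. So $\Phi_y$ is well defined and continuous at the pole, where it is a thickened ribbon disk. When $k=-1$ the hemisphere is just the pole, and we take $\bar\iota\psi_1$ as the definition.

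On the lower hemisphere set $\Phi_y=\tau\Phi_{-y}\tau$. The two definitions agree on the equator, since $\psi$ commutes with $\tau$:
$$\tau\phi_{-x}\psi\tau=\tau\phi_{-x}\tau\psi=\phi_x\psi.$$
Every $\Phi_y$ restricts to $\iota\iota_P$ on $V$, and all are radial on a common collar.
\end{proof}

\begin{remark}
Taking $k=0$ shows that the untwisted satellite $P(C)$ is isotopy-equivariantly slice for every strongly invertible slice knot $C$. Sano \cite[Question 1.1]{SanoII} asks whether Whitehead doubling behaves in the opposite way.
\end{remark}

\section{Half-knots in the branched cover}\label{sec:nu}

We next attach to a symmetric solid torus a number $\nu$, which records the self-linking of half of its core after lifting to $\widetilde S$. It is a covering linking number in the spirit of Sakuma's $\eta$-polynomial \cite{Sakuma}.

\begin{lemma}\label{lem:samecover}
The double cover $\widetilde V\to V$, branched along $A_V$, obtained by pulling back $\widetilde S\to S^3$ along a symmetric solid torus $\iota$ does not depend on $\iota$.
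\end{lemma}

\begin{proof}
The group $H_1(V\setminus A_V)$ is generated by meridians of the two arcs and by a longitude $S^1\times\{v\}$ with $v\neq i\bar v$. The cover is nontrivial on the meridians, so it suffices to show that the image $\gamma$ of the longitude links $A$ an even number of times. Take a generic homotopy of $\gamma$ to a small circle away from $A$. During the homotopy $\gamma$ crosses $\tau(\gamma)$ either at a pair of points exchanged by $\tau$, or at a single point when $\gamma$ crosses $A$. Hence $\lk(\gamma,A)\equiv\lk(\gamma,\tau(\gamma))$ mod 2. The latter is the framing of $\iota$, which is even.
\end{proof}

Thus each $\iota$ lifts to an embedding $\tilde\iota\colon\widetilde V\to\widetilde S$, unique up to the deck transformation. If $\gamma$ is a path which meets $A_V$ exactly in its endpoints, let $\tilde\gamma\in H^-(V)$ be the difference of its two lifts. This class is defined up to sign. Let $c_+=\{0\leq\theta\leq\pi,\ v=0\}$ and $c_-=\tau(c_+)$ be the two halves of the core. Since $\widetilde V$ retracts onto the preimage of the core, $\tilde c_+$ and $\tilde c_-$ form a basis of $H^-(V)$. Let $\langle\ ,\ \rangle$ be the inner product for which this basis is orthonormal.

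For disjoint 1-cycles $x$ and $y$ in $\widetilde V$, put
$$\delta_\iota(x,y)=\lk(\tilde\iota x,\tilde\iota y)-\lk(\tilde\iota_0x,\tilde\iota_0y).$$
Changing $x$ by the boundary of a 2-chain in $\widetilde V$ changes both terms by the intersection number of that chain with $y$. So $\delta_\iota$ is a symmetric bilinear form on $H_1(\widetilde V;\Q)$.

\begin{lemma}\label{lem:nu}
There is a number $\nu(\iota)$ such that $\delta_\iota=\nu(\iota)\langle\ ,\ \rangle$ on $H^-(V)$.
\end{lemma}

\begin{proof}
The half-turn $\tau$ lifts to a quarter-turn of $\widetilde S$, whose square is the deck transformation. Let $\tilde\tau$ be the induced map of $\widetilde V$. Each $\tilde\iota$ intertwines $\tilde\tau$ with a lift of $\tau$ to $\widetilde S$, and such a lift preserves linking numbers. So $\delta_\iota$ is $\tilde\tau$-invariant. On $H^-(V)$ we have $\tilde\tau^2=-1$ and, after a choice of sign, $\tilde\tau\tilde c_+=\tilde c_-$. Therefore $\delta_\iota(\tilde c_+,\tilde c_+)=\delta_\iota(\tilde c_-,\tilde c_-)$, and $\delta_\iota(\tilde c_+,\tilde c_-)=-\delta_\iota(\tilde c_-,\tilde c_+)$, which forces the latter to vanish.
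\end{proof}

\begin{lemma}\label{lem:classes}
In $H^-(V)$ we have $\tilde a=\pm2\tilde c_+$ and $\tilde b=\pm2\tilde c_-$, where $a$ and $b$ are viewed as paths from $o$ to $o$. If $\kappa$ is a half of $P$, then $\langle\tilde\kappa,\tilde\kappa\rangle=8$.
\end{lemma}

\begin{proof}
The disk $d$ meets $A_V$ at $o$ and transversely at one interior point, and $c_+\subset d$ joins these two points. The double cover of $d$ branched at the interior point is a disk, in which $c_+$ lifts to a diameter joining the two preimages of $o$. The two lifts of $a$ are the two boundary arcs joining the ends of this diameter, and they run in opposite directions. Mapping this disk to $\widetilde V$ shows that their difference is $\pm2\tilde c_+$. Applying $\tau$ gives the formula for $b$.

The retraction of $F$ onto $a\cup b$ takes $P$ to the commutator of $a$ and $b$. The involution reflects $P$ and exchanges $a$ with $b$, so each half of $P$ runs once along $a$ and once along $b$. The retraction may be chosen to keep points off $A_V$ until its last moment, unless they start on $A_V$, so it lifts to $\widetilde V$. Hence $\tilde\kappa=\pm\tilde a\pm\tilde b=\pm2\tilde c_+\pm2\tilde c_-$.
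\end{proof}

\begin{proposition}\label{prop:nu}
We have $|\nu(\iota_j)|=2|j|$, and for every symmetric solid torus $\iota$,
$$\nu(\iota\iota_P)=8\nu(\iota)+\nu(\iota_0\iota_P).$$
In particular, for fixed $k\geq0$, $|\nu(\iota_j\iota_P^k)|\to\infty$ as $|j|\to\infty$.
\end{proposition}

\begin{proof}
Push $c_+$ off itself in the direction $s=t$, so that its endpoints stay on $A_V$. The lift of this arc is a push-off of $\tilde c_+$. The map $(u,v)\mapsto(u,u^{2j}v)$ fixes $c_+$ and the disks $\theta=0,\pi$ pointwise, and adds $j$ full twists to the push-off along $c_+$. In the cover it adds $j$ twists, of the same handedness, along each of the two lifts of $c_+$. So $|\nu(\iota_j)|=2|j|$.

Since $\iota_0\iota_P$ is a symmetric solid torus, $\iota_P$ lifts to an embedding $\tilde\iota_P\colon\widetilde V\to\widetilde V$. By the definition of $\delta$,
$$\delta_{\iota\iota_P}(x,y)=\delta_\iota(\tilde\iota_Px,\tilde\iota_Py)+\delta_{\iota_0\iota_P}(x,y).$$
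Take $x$ and $y$ to represent $\tilde c_+$. The arc $\iota_P(c_+)$ is a half of $P$, so Lemmas \ref{lem:nu} and \ref{lem:classes} give the formula.
\end{proof}

\section{Isotopy-equivariant surfaces and large equivariant genus}\label{sec:proofs}

\subsection{The knots}

Let $F'\subset V$ be the invariant surface obtained from $F$ by adding one positive full twist to the band along $a$, away from $A_V$ and from the other band, together with the image of this twist in the band along $b$. It has the same spine as $F$. The curves $a$ and $b$ are null-homologous in $V$, so the Seifert forms of $\iota(F)$ and $\iota(F')$ do not depend on $\iota$. Since $\lk(\ell_1,\ell_2)=0$, for suitable orientations they are
$$\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Thus $\iota(P)$ has trivial Alexander polynomial and signature zero, and $\iota(\partial F')$ has signature $2$.

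Fix $n\geq1$ and $0\leq m\leq n$. Take copies $V_1,\dots,V_n$ of $V$, placing a copy of $F'$ in the first $m$ and a copy of $F$ in the others. Let $I$ be the component of $A_V$ containing $o$, and call its ends upper and lower. For each $i<n$, attach an invariant 1-handle with pointwise fixed core, running from the upper end of $I$ in $V_i$ to the lower end of $I$ in $V_{i+1}$. Call the resulting handlebody $N$. Join the $n$ surfaces by thin invariant bands along the fixed arc. This gives an invariant surface $F_N\subset N$ of genus $n$, which has connected boundary and meets the fixed set in a single arc.

Given a symmetric solid torus $\iota$, use it to embed each $V_i$ in its own copy of $S^3$. Form the equivariant connected sum of these spheres, at points of the axes just beyond the ends of $\iota(I)$ where the 1-handles are attached. The $n$ embeddings extend along the axis to an equivariant embedding $\iota_N\colon N\to S^3$. Define
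$$J(\iota)=\iota_N(\partial F_N).$$
This is an equivariant connected sum of $m$ copies of $\iota(\partial F')$ and $n-m$ copies of $\iota(P)$.

\begin{proposition}\label{prop:definite}
There is a constant $c$, depending only on $N$ and $F_N$, such that $|\sigma(L(J(\iota)))|=2n-1$ whenever $|\nu(\iota)|>c$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:samecover}, the double branched cover $\widetilde N$ of $N$ induced by $\iota_N$ is independent of $\iota$. It is a boundary connected sum of the $\widetilde V_i$, so $H^-(N)=\bigoplus_iH^-(V_i)$. Give this space the sum of the inner products $\langle\ ,\ \rangle$. The images of the $\widetilde V_i$ lie in distinct summands of a connected sum decomposition of $\widetilde S$, so cycles in different $\widetilde V_i$ have linking number zero. By Lemma \ref{lem:nu}, the linking numbers given by $\iota_N$ and by $(\iota_0)_N$ therefore differ by $\nu(\iota)\langle\ ,\ \rangle$ on $H^-(N)$.

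Let $R\subset N$ be a push-off of $F_N$ in the normal direction. It misses the fixed set. So $\iota_N(\partial R)\cup A$ has linking number zero, and is the axis link of $J(\iota)$. Recall that the outward push-offs of $a$ and $b$ lie on opposite sides of $F$. Hence $R$ contains a curve which is homotopic, away from the fixed set, to the boundary of a slightly shrunken copy of $d$ or of $\tau(d)$. Such a disk meets the fixed set once, so $\widetilde R$ is connected. It follows that
$$\dim H^-(R)=-\chi(R)=2n-1.$$

We claim that $H^-(R)\to H^-(N)$ is injective. Let $\Gamma$ be the spine of $F_N$ made of the loops $a_i$ and $b_i$ and a fixed arc $\alpha$ through their base points, and let $\Gamma^+\subset R$ be its parallel copy. An element of $H^-(R)$ is a cycle of the form $\sum_e x_e\tilde e$, where $e$ runs over the edges of $\Gamma^+$ and $\tilde e$ is the difference of the two lifts of $e$. Sliding $\Gamma^+$ back to $\Gamma$ lifts to a homotopy in $\widetilde N$. Under this homotopy the terms $\tilde e$ with $e$ parallel to $\alpha$ become zero, and the others become $\pm\tilde a_i$ and $\pm\tilde b_i$. These are linearly independent in $H^-(N)$ by Lemma \ref{lem:classes}. So a cycle in the kernel is supported in the preimage of the copy of $\alpha$. That preimage has two contractible components, so the cycle is zero. This proves the claim.

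The pullback $Q$ of $\langle\ ,\ \rangle$ to $H^-(R)$ is thus positive definite. Let $B_\iota$ be the restriction to $H^-(R)$ of the symmetrized Seifert form of $\widetilde R$, embedded in $\widetilde S$ by the lift of $\iota_N$. By the first paragraph,
\begin{equation}\label{eq:B}
B_\iota=B_{\iota_0}+2\nu(\iota)\,Q.
\end{equation}
Neither $B_{\iota_0}$ nor $Q$ depends on $\iota$, so $B_\iota$ is definite once $|\nu(\iota)|$ is large. By Lemma \ref{lem:cover}, its signature is $\sigma(L(J(\iota)))$.
\end{proof}

We can now prove the remaining theorems.

\begin{proof}[Proof of Theorem \ref{thm:families}]
Let $\iota=\iota_j\iota_P^k$. By Proposition \ref{prop:nu}, we may choose $j$ so that $|\nu(\iota)|>c$. Put $J=J(\iota)$.

By Proposition \ref{prop:definite} and Theorem \ref{thm:bound}, an invariant surface for $J$ of genus $g$, in any $\Z_2$-homology ball, satisfies $2g\geq2n-1$. So $g\geq n$. Pushing $\iota_N(F_N)$ into $B^4$ gives an invariant surface of genus $n$, and hence $\eg(J)=n$.

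The solid torus $\iota_j$ has the empty $(-1)$-family. Applying Proposition \ref{prop:raise} $k+1$ times gives a $k$-family for $\iota\iota_P$, and hence a $k$-family of slice disks $D_x$ for $\iota(P)$. Take $n$ copies of $B^4$. In each of the first $m$ place the pushed-in invariant surface $\iota(F')$, and in each of the others place $D_x$, using the same $x$ throughout. Form the equivariant boundary connected sum of the balls at the points used to define $\iota_N$, and join the surfaces in an outer collar by the invariant bands of $F_N$. All the $D_x$ agree near $S^3$, so this can be done independently of $x$. The sum of the balls is again the linear $(B^4,\tau)$, and we obtain a $k$-family of genus $m$ surfaces for $J$. Finally $\sigma(J)=2m$, so
$$m\leq g_4(J)\leq\ig(J)\leq g_4^{(k)}(J)\leq m.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J_n$ be the knot just constructed, with $k=1$ and $m=0$. Part (2) was proved above. By Proposition \ref{prop:raise}, the disk $D_x$ is ribbon for some $x\in S^1$, and then so is the boundary connected sum of $n$ copies of it. Moving along a semicircle from $x$ to $-x$ gives a smooth isotopy rel boundary from this disk to its image under $\tau$.
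\end{proof}

\subsection{The simplest examples}

When $n=1$ there is no need to take $j$ large.

\begin{example}
Let $n=1$ and $m=0$, so that $J(\iota)=\iota(P)$ and $H^-(R)$ is one-dimensional. The knot $\iota_0(P)$ bounds the invariant disk $\Delta$, so $B_{\iota_0}$ has signature zero by Theorem \ref{thm:bound}, and therefore $B_{\iota_0}=0$. By \eqref{eq:B}, the knot $\iota(P)$ is not equivariantly slice whenever $\nu(\iota)\neq0$. The knot $\iota_0\iota_P(P)$ bounds the invariant disk $\psi(\Delta)$, so $\nu(\iota_0\iota_P)=0$. Proposition \ref{prop:nu} now reads
$$|\nu(\iota_j\iota_P^k)|=2\cdot8^k|j|.$$
Thus, for every $j\neq0$ and every $k\geq 1$, the genus one knot $\iota_j\iota_P^k(P)$ has a $k$-family of slice disks but is not equivariantly slice. The first case is $P(C)$, where $C$ is the knot obtained by giving the solid torus containing $P$ two full twists.
\end{example}

Our knots depend on $k$, and each step from $k$ to $k+1$ multiplies the obstruction $\nu$ by $8$. The method therefore does not produce one knot that works for all $k$ at once, and we leave this open.

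\begin{question}
If a strongly invertible knot has a $k$-family of slice disks for every $k$, must it be equivariantly slice?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} A. Alfieri and K. Boyle, \textit{Strongly invertible knots, invariant surfaces, and the Atiyah--Singer signature theorem}, arXiv:2109.09915.

\bibitem{BDMS} M. Borodzik, I. Dai, A. Mallick and M. Stoffregen, \textit{Khovanov homology and equivariant surfaces}, arXiv:2507.13642.

\bibitem{BI} K. Boyle and A. Issa, \textit{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. \textbf{15} (2022).

\bibitem{Bredon} G. Bredon, \textit{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{DMS} I. Dai, A. Mallick and M. Stoffregen, \textit{Equivariant knots and knot Floer homology}, J. Topol. \textbf{16} (2023).

\bibitem{DMT} I. Dai, A. Mallick and M. Taniguchi, \textit{Exotic disks and singular instanton Floer homology}, arXiv:2606.05819.

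\bibitem{FQ} M. Freedman and F. Quinn, \textit{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Gabbard} M. Gabbard, \textit{Equivariant double-slice genus, stabilization, and equivariant stabilization}, Algebr. Geom. Topol. \textbf{25} (2025), 5137--5152.

\bibitem{GHKP} G. Guth, K. Hayden, S. Kang and J. Park, \textit{Doubled disks and satellite surfaces}, arXiv:2310.19713.

\bibitem{KT} L. Kauffman and L. Taylor, \textit{Signature of links}, Trans. Amer. Math. Soc. \textbf{216} (1976), 351--365.

\bibitem{KSS} A. Kawauchi, T. Shibuya and S. Suzuki, \textit{Descriptions on surfaces in four-space. I. Normal forms}, Math. Sem. Notes Kobe Univ. \textbf{10} (1982), 75--125.

\bibitem{LS} Y. Lin and Y. Sha, \textit{On the homotopy coherent Nielsen realization problem for K3-type 4-manifolds}, arXiv:2606.24482.

\bibitem{Livingston} C. Livingston, \textit{Surfaces bounding the unlink}, Michigan Math. J. \textbf{29} (1982), 289--298.

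\bibitem{Marumoto} Y. Marumoto, \textit{Relations between some conjectures in knot theory}, Math. Sem. Notes Kobe Univ. \textbf{5} (1977), 377--388.

\bibitem{MM} J. Meier and A. N. Miller, \textit{Slice disks modulo local knotting}, arXiv:2503.09870.

\bibitem{MP} A. N. Miller and M. Powell, \textit{Strongly invertible knots, equivariant slice genera, and an equivariant algebraic concordance group}, J. Lond. Math. Soc. \textbf{107} (2023), 2025--2053.

\bibitem{Sakuma} M. Sakuma, \textit{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986, 176--196.

\bibitem{Sano} T. Sano, \textit{Involutive Khovanov homology and equivariant knots}, Algebr. Geom. Topol. \textbf{25} (2025), 5059--5111.

\bibitem{SanoII} T. Sano, \textit{Involutive Khovanov homology and equivariant knots II}, arXiv:2608.07114.

\end{thebibliography}

\end{document}
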